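\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\leu}{\leq_{u}}

\begin{document}
\title[The triangle inequality with unitaries]
{The operator-valued triangle inequality with unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\baselineskip=17pt

\begin{abstract}
We prove that for any two elements $X,Y$ of any von Neumann algebra, in particular for any two bounded operators on a Hilbert space, the algebra contains unitaries $U,V$ with $|X+Y|\leq U|X|U^{*}+V|Y|V^{*}$. This is Thompson's matrix theorem with no change in its statement; Akemann, Anderson and Pedersen had obtained it with isometries. We also show that a nonzero continuous operator monotone function $f$ with $f(0)=0$ always satisfies $f(|X+Y|)\leq Uf(|X|)U^{*}+Vf(|Y|)V^{*}$ for suitable unitaries if and only if $\liminf_{t\downarrow0}f(2t)/f(t)>1$.
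\end{abstract}

\maketitle

\section{Introduction}

Thompson~\cite{T1} proved that for square matrices $X$ and $Y$ one can find unitaries $U$ and $V$ with
\begin{equation}\label{tri}
|X+Y|\leq U|X|U^{*}+V|Y|V^{*},
\end{equation}
and in~\cite{T2} he determined the case of equality. (See~\cite{BZ} for a survey.) The first theorem rests on the min-max principle and the second on the trace. Ando and Hayashi~\cite{AH} found the infinite dimensional form of the second: if Hilbert space operators satisfy $|X+Y|=|X|+|Y|$, then $X=W|X|$ and $Y=W|Y|$ for a single partial isometry $W$.

For the first theorem, the standing result is that of Akemann, Anderson and Pedersen~\cite{AAP} from 1982. In a von Neumann algebra, \eqref{tri} holds with \emph{isometries} $U,V$. In a unital $C^{*}$-algebra it holds with unitaries once $\varepsilon I$ is added to the right side. The later versions for measurable operators~\cite{FK,BBS} and for the quadratic symmetric modulus~\cite{Z} also use isometries or partial isometries. In a finite algebra isometries are unitary, but as far as we know the following problem has been open even for $B(\HH)$: is Thompson's inequality true as he stated it, with unitaries and with no error term?

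One cannot simply replace an isometry by a unitary. If $A$ is a positive injective trace class operator and $S$ is a non-unitary isometry, then $SAS^{*}\leq UAU^{*}$ holds for no unitary $U$. Indeed the traces would force equality, and only one side has a kernel.

Our main result, Theorem~\ref{main}, is that the answer is yes in every von Neumann algebra. We obtain it from the same statement for the inequality $\re X\leq U|X|U^{*}$ of Fan and Hoffman~\cite{FH}. The new step is to replace $X$ by $RXR$, for a positive contraction $R$ which shrinks the negative part of $\re X$. This raises the real part, and $R$ can be chosen so that every kernel in the argument is equivalent to the corresponding cokernel.

For matrices, the subadditivity theorem of Aujla and Bourin~\cite{AB} extends \eqref{tri} to
\begin{equation}\label{trif}
f(|X+Y|)\leq Uf(|X|)U^{*}+Vf(|Y|)V^{*}
\end{equation}
for every concave $f:[0,\infty)\to[0,\infty)$. In infinite dimensions, subadditivity is known with an additional term $\varepsilon I$; see \cite{BHL} for $B(\HH)$ and \cite{BH} for finite algebras. Bourin, Harada and Lee~\cite{BHL} removed this term for compact operators, using partial isometries, and doubted that it can be removed in general. In Section~3 we confirm their doubt. The inequality \eqref{trif} fails for the operator monotone function $1/\log(1+1/t)$, with $X$ positive of trace class and $Y$ positive of rank one. On the other hand it holds in every von Neumann algebra for $t^{p}$ $(0<p\leq1)$, and for every concave $f\in C^{2}[0,\infty)$ with $f(0)=0$ and $f'>0$. For continuous operator monotone $f$ with $f(0)=0$ we give a necessary and sufficient condition (Theorem~\ref{concave}). The condition is necessary for all continuous concave $f$ with $f(0)=0$; we do not know whether it is sufficient in that generality.

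\section{Main Result}

Let $\M$ be a von Neumann algebra on a complex Hilbert space $\HH$. No assumption is made on the type of $\M$ or on the dimension of $\HH$. Unless stated otherwise, all operators belong to $\M$. We write $|X|=(X^{*}X)^{1/2}$ and $\re X=(X+X^{*})/2$. The positive and negative parts of a selfadjoint $H$ are $H_{+}$ and $H_{-}$.

The projections onto the kernel of $X$ and onto the closure of its range are denoted by $n(X)$ and $l(X)$. Murray--von Neumann equivalence and subequivalence of projections are denoted by $\sim$ and $\precsim$. The polar decomposition gives
$$I-n(X)\sim l(X)=I-n(X^{*}).$$
Recall that $\precsim$ is additive over orthogonal sums, and that $E\precsim F\precsim E$ implies $E\sim F$. We refer to~\cite{S} for these facts.

For selfadjoint $H,K$ we write $H\leu K$ if $H\leq UKU^{*}$ for some unitary $U\in\M$. This relation is transitive. Since the square root is operator monotone, $A^{2}\leu B^{2}$ implies $A\leu B$ for positive $A,B$.

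\begin{lem}\label{polar}
If $n(T)\sim n(T^{*})$, then $T^{*}T$ and $TT^{*}$ are unitarily equivalent in $\M$.
\end{lem}

\begin{proof}
To the partial isometry in the polar decomposition of $T$ add a partial isometry from $n(T)$ onto $n(T^{*})$. The sum is a unitary $U$ with $T=U|T|$, so $TT^{*}=UT^{*}TU^{*}$.
\end{proof}

The identity in the next proof is the one behind the theorem of~\cite{AAP}. We shall use the fact that $n(I+V)=n(I+V^{*})$ for a contraction $V$.

\begin{lem}\label{regular}
Let $B\geq0$ and $E=l(B)$. If $V=EVE$ is a contraction with $n(I+V)=0$, then $\re(VB)\leu B$.
\end{lem}

\begin{proof}
Put $C=(I+V)/2$ and $T=CB^{1/2}$. Then $T^{*}T\leq B$ and
$$TT^{*}-\re(VB)=\tfrac14(I-V)B(I-V)^{*}\geq0.$$
Both $C$ and $C^{*}$ are injective and commute with $E$. Hence $n(T)=n(T^{*})=I-E$, and Lemma~\ref{polar} applies.
\end{proof}

The following lemma will reduce the general case to this one.

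\begin{lem}\label{key}
Let $X\in\M$, $H=\re X$ and $P=n(H_{-})$. There is a positive contraction $R\in\M$ such that:
\begin{enumerate}
\item[(a)] $H\leq RHR$, $RP=P$, and $\|R\xi\|<\|\xi\|$ whenever $P\xi\neq\xi$;
\item[(b)] $X^{*}R\,n(XR)=0$;
\item[(c)] $n(|X|R)\sim n(R|X|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q=I-P$, $K=n(X)$ and $K_{0}=K\wedge P$. Define
$$D=H_{-}^{1/2}(I+H_{-})^{-1},\qquad L=l(DK),$$
$$N=D(I-L)D,\qquad R=P+N.$$
(Here $N$ is a shorted operator of $D^{2}$ in the sense of~\cite{AT}.) We have
$$n(D)=P,\qquad 0\leq N\leq D^{2}\leq\tfrac14Q,\qquad NK=0.$$
Thus $R$ is a positive contraction, and $F=n(R)$ equals $Q\wedge n(N)$.

(a) Since $DH_{-}D\leq I$, we have $NH_{-}N\leq N\leq D^{2}\leq H_{-}$. Therefore
$$RHR=H_{+}-NH_{-}N\geq H.$$
The other two assertions follow from $0\leq N\leq Q/4$.

(b) Let $Z=n(XR)$. Then $RZ=KRZ$, so $N^{2}Z=NRZ=0$ and hence $NZ=0$. It follows that $l(QZ)\leq F$. It also follows that $PZ=RZ$, so that $l(PZ)\leq K_{0}$. Thus $Z\leq F+K_{0}$. The reverse inequality is clear, and we get
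\begin{equation}\label{kernel}
n(XR)=F+K_{0}.
\end{equation}
Next, $K_{0}H_{+}K_{0}=K_{0}HK_{0}=\re(K_{0}XK_{0})=0$. Hence $H_{+}K_{0}=0$, and so $HK_{0}=0$. Consequently
$$X^{*}RZ=X^{*}K_{0}=(2H-X)K_{0}=0.$$

(c) Write $A=|X|$. By \eqref{kernel}, $n(AR)=F+K_{0}$. Since $n(A)=K$, we have $n(RA)=K+G$ for a projection $G$ orthogonal to $K$. We compare these two projections in both directions.

From $NF=0$ we get $(I-L)DF=0$. Also $D$ is injective on the range of $Q$, and $F\leq Q$. Hence
$$F\sim l(DF)\leq L\sim I-n(DK)=K-K_{0}.$$
This gives $F+K_{0}\precsim K\leq K+G$.

For the other direction put $F_{1}=F\wedge(I-K)$. The operator $A$ is injective on the range of $G$, and $RAG=0$ and $KAG=0$. Hence
$$G\sim l(AG)\leq F_{1}.$$
Moreover $NQK=NK=0$ and $F_{1}QK=F_{1}K=0$. Hence
$$K-K_{0}=I-n(QK)\sim l(QK)\leq F-F_{1}.$$
Adding these relations we obtain
$$K+G=K_{0}+(K-K_{0})+G\precsim K_{0}+(F-F_{1})+F_{1}=F+K_{0}.$$
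Therefore $F+K_{0}\sim K+G$.
\end{proof}

\begin{thm}\label{fh}
For every $X\in\M$ there is a unitary $U\in\M$ such that $\re X\leq U|X|U^{*}$.
\end{thm}

\begin{proof}
Take $H$, $P$ and $R$ from Lemma~\ref{key}, and put $A=|X|$ and $B=|XR|$. We shall prove
$$H\leq RHR\leu B\leu A.\eqno{(\dagger)}$$
The first inequality is part of (a).

For the second, let $XR=WB$ be the polar decomposition, and let $E=W^{*}W=l(B)=I-n(XR)$. Taking adjoints in (b) gives $(I-E)RX=0$. So the contraction $V=ERW$ satisfies
$$V=EVE\quad\text{and}\quad VB=RXR.$$
Let $Z=n(I+V)=n(I+V^{*})$. Then $Z\leq E$ and $W^{*}RZ=V^{*}Z=-Z$. Thus $\|R\xi\|\geq\|\xi\|$ on the range of $Z$, and (a) yields $Z\leq P$. Since $RZ=Z$ and $ZV=-Z$, we find
$$0\leq ZH_{+}Z=\re(ZRXRZ)=\re(ZVBZ)=-ZBZ.$$
Hence $BZ=0$. As $Z\leq l(B)$, this means $Z=0$. Now Lemma~\ref{regular} gives $RHR=\re(VB)\leu B$.

For the third, put $T=AR$. Then $T^{*}T=B^{2}$ and $TT^{*}=AR^{2}A\leq A^{2}$. By (c) and Lemma~\ref{polar} we have $B^{2}\leu A^{2}$, and so $B\leu A$. This proves $(\dagger)$.
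\end{proof}

\begin{thm}\label{main}
Let $\M$ be any von Neumann algebra and let $X_{1},\dots,X_{m}\in\M$. Then there are unitaries $U_{1},\dots,U_{m}\in\M$ such that
$$|X_{1}+\dots+X_{m}|\leq U_{1}|X_{1}|U_{1}^{*}+\dots+U_{m}|X_{m}|U_{m}^{*}.$$
\end{thm}

\begin{proof}
We argue as Thompson did. Let $W$ be the partial isometry in the polar decomposition of $\sum_{j}X_{j}$. Then
$$\Bigl|\sum_{j}X_{j}\Bigr|=\sum_{j}\re(W^{*}X_{j}).$$
By Theorem~\ref{fh}, $\re(W^{*}X_{j})\leu|W^{*}X_{j}|\leq|X_{j}|$ for each $j$.
\end{proof}

\begin{rem}
The last proof needs only $W^{*}X_{j}\in\M$, so the $X_{j}$ may be finite columns with entries in $\M$. For the columns $2^{-1/2}\binom{X}{X^{*}}$ it shows that Zhang's triangle inequality~\cite{Z} for the modulus $((X^{*}X+XX^{*})/2)^{1/2}$ also holds with unitaries.

The proofs above also apply as written to locally measurable operators affiliated with $\M$, with strong sums and products (see~\cite{BBS} for this setting). Indeed $D$, $N$, $R$ and $V$ are bounded even when $X$ is not. The other operators enter only through $*$-algebra operations, polar decomposition, functional calculus and the monotonicity of the square root.
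\end{rem}

We close this section with a stronger form of Theorem~\ref{fh}, whose hypothesis can be checked one vector at a time. When $H\geq0$ and $\M=B(\HH)$, the contraction $V$ below is provided, with equality, by the operator Fej\'er--Riesz theorem; see Hayashi~\cite{Ha}.

\begin{thm}\label{vector}
Let $H,A\in\M$ with $H=H^{*}$ and $A\geq0$. Suppose that
$$\langle H\xi,\xi\rangle\leq\|A\xi\|\quad\text{for every unit vector }\xi\in\HH.$$
Then $H\leq\re(VA)$ for some contraction $V\in\M$, and $H\leu A$.
\end{thm}

\begin{proof}
Since $|VA|\leq A$, the second assertion follows from the first by Theorem~\ref{fh}. The hypothesis implies
\begin{equation}\label{agm}
2H\leq t^{-1}A^{2}+tI\qquad(t>0).
\end{equation}
The set $\{\re(VA)-B:\ \|V\|\leq1,\ B\geq0\}$ is convex and $\sigma$-weakly closed. If $H$ is not in it, the Hahn--Banach theorem gives a normal selfadjoint functional $\omega$, necessarily positive, with $\omega(H)>\|\phi\|$, where $\phi(Y)=\omega(YA)$. So it suffices to prove $\omega(H)\leq\|\phi\|$ for every normal positive $\omega$.

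The polar decomposition of $\phi$ gives a partial isometry $W\in\M$ and a positive functional $\psi$ with
$$\phi(Y)=\psi(YW),\qquad\psi(Y)=\omega(YW^{*}A),\qquad\psi(I)=\|\phi\|.$$
A lemma of Sakai~\cite[\S1.24]{S} states that if $\omega$ is positive and $\omega(\,\cdot\,Z)$ is selfadjoint, then $|\omega(YZ)|\leq\|Z\|\omega(Y)$ for $Y\geq0$. Hence $\psi\leq\|A\|\omega$. Let $(\pi,\Omega)$ be the cyclic representation defined by $\omega$. There is then a positive $T\in\pi(\M)'$ with $\psi(Y)=\langle\pi(Y)T\Omega,\Omega\rangle$. The relation $\omega(YA)=\psi(YW)$ and the cyclicity of $\Omega$ give
$$\pi(A)\Omega=\pi(W)T\Omega.$$

Fix $\varepsilon>0$. For $j\geq1$ let $E_{j}\in\pi(\M)'$ be the spectral projection of $T$ for $[(j-1)\varepsilon,j\varepsilon)$, and put $\Omega_{j}=E_{j}\Omega$. Then $\pi(A)\Omega_{j}=\pi(W)T\Omega_{j}$, so $\|\pi(A)\Omega_{j}\|\leq j\varepsilon\|\Omega_{j}\|$. Using \eqref{agm} with $t=j\varepsilon$ in the $j$th term, we obtain
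\begin{align*}
\omega(H)&=\sum_{j}\langle\pi(H)\Omega_{j},\Omega_{j}\rangle\leq\sum_{j}j\varepsilon\|\Omega_{j}\|^{2}\\
&\leq\langle(T+\varepsilon I)\Omega,\Omega\rangle=\|\phi\|+\varepsilon\,\omega(I).
\end{align*}
Now let $\varepsilon\to0$.
\end{proof}

\section{Concave Functions}

We first prove \eqref{trif} for functions of small curvature, and then write more general functions as compositions of these. Call a continuous function $\varphi$ on $[0,\infty)$ \emph{elementary} if it has the following properties:
\begin{enumerate}
\item[(E1)] $\varphi(0)=0$, and $\varphi$ is $C^{1}$ on $(0,\infty)$ with $\varphi'>0$;
\item[(E2)] $\varphi'(t)$ is nonincreasing and $t^{1/2}\varphi'(t)$ is nondecreasing;
\item[(E3)] either $\varphi'(0+)<\infty$, or $\varphi(t)^{2}/t$ is concave on $(0,\infty)$.
\end{enumerate}
Integrating the two conditions in (E2) over $(0,t)$ gives
\begin{equation}\label{elast}
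t\varphi'(t)\leq\varphi(t)\leq2t\varphi'(t).
\end{equation}

\begin{lem}\label{step}
Let $\varphi$ be elementary and let $A,B\in\M$ be positive.
\begin{enumerate}
\item[(a)] If $A\leq B$, then $\varphi(A)\leu\varphi(B)$.
\item[(b)] There are unitaries $U,V\in\M$ such that
$$\varphi(A+B)\leq U\varphi(A)U^{*}+V\varphi(B)V^{*}.$$
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{elast}, $t^{-1/2}\varphi(t)$ is nondecreasing. Hence so are
$$\varphi\varphi'=(t^{-1/2}\varphi)(t^{1/2}\varphi')\quad\text{and}\quad\varphi^{3}\varphi'/t=(t^{-1/2}\varphi)^{3}(t^{1/2}\varphi').$$
This says that $\varphi(t)^{2}$ and $\varphi(t^{1/2})^{4}$ are convex. By Jensen's inequality, for every positive $A$ and every unit vector $\xi$,
\begin{equation}\label{jensen}
\varphi(\langle A\xi,\xi\rangle)\leq\|\varphi(A)\xi\|\quad\text{and}\quad\varphi(\|A\xi\|)^{2}\leq\|\varphi(A)^{2}\xi\|.
\end{equation}

(a) For a unit vector $\xi$ we have
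$$\langle\varphi(A)\xi,\xi\rangle\leq\varphi(\langle A\xi,\xi\rangle)\leq\varphi(\langle B\xi,\xi\rangle)\leq\|\varphi(B)\xi\|,$$
so Theorem~\ref{vector} applies.

(b) Put $S=A+B$. As in~\cite{AH}, there are contractions $C,D\in\M$ with
$$A^{1/2}=CS^{1/2},\qquad B^{1/2}=DS^{1/2},\qquad C^{*}C+D^{*}D=l(S).$$
If $h\geq0$ is continuous and concave on $[0,\infty)$, then
\begin{equation}\label{persp}
\langle h(S)\eta,\eta\rangle\leq m\,h\bigl(\langle S\eta,\eta\rangle/m\bigr)\quad\text{whenever }m>0,\ \|\eta\|^{2}\leq m.
\end{equation}
This is Jensen's inequality for the spectral measure of $S$ at $\eta$, with the mass $m-\|\eta\|^{2}$ added at $0$.

Suppose first that $\varphi'(0+)<\infty$. Then $g(t)=\varphi(t)/t$ extends to a continuous, strictly positive function on $[0,\infty)$. We use the splitting of~\cite{AB},
$$\varphi(S)=g(S)^{1/2}Ag(S)^{1/2}+g(S)^{1/2}Bg(S)^{1/2}.$$
The first term is $T^{*}T$, where $T=A^{1/2}g(S)^{1/2}=C\varphi(S)^{1/2}$. Since $g(S)$ is invertible, $n(T)\sim n(A)=n(T^{*})$. For a unit vector $\xi$, \eqref{persp} with $\eta=C^{*}\xi$ and $m=1$, followed by \eqref{jensen}, gives
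$$\langle TT^{*}\xi,\xi\rangle\leq\varphi(\langle A\xi,\xi\rangle)\leq\|\varphi(A)\xi\|.$$
Thus $T^{*}T\leu\varphi(A)$ by Lemma~\ref{polar} and Theorem~\ref{vector}. The second term is treated in the same way.

Suppose next that $h(t)=\varphi(t)^{2}/t$ is concave. It is nonnegative and nondecreasing, so it extends continuously to $0$. Put
$$X=h(S)^{1/2}C^{*}A^{1/2},\qquad Y=h(S)^{1/2}D^{*}B^{1/2}.$$
Then $X+Y=h(S)^{1/2}S^{1/2}=\varphi(S)$, and hence $\varphi(S)=\re X+\re Y$. Let $\xi$ be a unit vector, $m=\|A\xi\|$ and $\eta=C^{*}A^{1/2}\xi$. We have $\|\eta\|^{2}\leq\langle A\xi,\xi\rangle\leq m$ and $S^{1/2}\eta=A\xi$. If $m>0$, then \eqref{persp} and \eqref{jensen} give
$$\langle|X|^{2}\xi,\xi\rangle=\langle h(S)\eta,\eta\rangle\leq m\,h(m)=\varphi(m)^{2}\leq\|\varphi(A)^{2}\xi\|.$$
If $m=0$, the left side is $0$. By Theorem~\ref{vector}, $|X|^{2}\leu\varphi(A)^{2}$. Together with Theorem~\ref{fh} this gives $\re X\leu|X|\leu\varphi(A)$. Likewise $\re Y\leu\varphi(B)$.
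\end{proof}

\begin{lem}\label{factor}
Let $f$ be continuous on $[0,b]$ and $C^{2}$ on $(0,b]$, with $f(0)=0$ and $f'>0$. Put $k(t)=-tf''(t)/f'(t)$. Suppose that there are constants $0<p\leq1$ and $c>0$ such that
$$tf'(t)\geq pf(t)\quad\text{and}\quad0\leq k(t)\leq c\qquad(0<t\leq b).$$
Suppose also that either $f'(0+)<\infty$ or
\begin{equation}\label{curv}
\Bigl(\frac{f(t)-tf'(t)}{tf'(t)}\Bigr)^{2}\leq c\,k(t)\qquad(0<t\leq b).
\end{equation}
Then $f$ agrees on $[0,b]$ with a composition of finitely many elementary functions.
\end{lem}

\begin{proof}
For $0\leq r\leq1$ put $f_{r}(t)=\int_{0}^{t}f'(s)^{r}\,ds$, so that $f_{0}(t)=t$ and $f_{1}=f$. Since $f'$ is nonincreasing, and by H\"older's inequality,
\begin{equation}\label{fr}
tf'(t)^{r}\leq f_{r}(t)\leq t^{1-r}f(t)^{r}\leq p^{-1}tf'(t)^{r}.
\end{equation}
Choose an integer $n$ with $\delta=1/n\leq p^{2}/(2c)$. Fix $r\in\{0,\delta,\dots,1-\delta\}$ and define $\varphi$ on $[0,f_{r}(b)]$ by $\varphi\circ f_{r}=f_{r+\delta}$. It suffices to show that $\varphi$ extends to an elementary function.

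Write $\tau=f_{r}(t)$, and put $e=\tau\varphi'(\tau)/\varphi(\tau)$ and $\kappa=-\tau\varphi''(\tau)/\varphi'(\tau)$. Differentiation gives
$$\varphi'(\tau)=f'(t)^{\delta},\qquad\kappa=\delta k(t)\,\frac{f_{r}(t)}{tf'(t)^{r}}.$$
By \eqref{fr} we have $\delta k(t)\leq\kappa\leq\delta c/p\leq1/2$. So (E1) and (E2) hold on $(0,f_{r}(b)]$, and $1/2\leq e\leq1$ by \eqref{elast}. If $f'(0+)<\infty$, then also $\varphi'(0+)<\infty$.

Now assume \eqref{curv}. As a function of $t$, the quantity $\varphi(\tau)-\tau\varphi'(\tau)=f_{r+\delta}-f_{r}(f')^{\delta}$ tends to $0$ at $0$, and its derivative is $-\delta f_{r}(f')^{\delta-1}f''$. Using \eqref{fr} and $r+\delta-1\leq0$, we get
\begin{align*}
\varphi(\tau)-\tau\varphi'(\tau)&\leq\frac{\delta}{p}\int_{0}^{t}f'(s)^{r+\delta-1}\bigl(-sf''(s)\bigr)\,ds\\
&\leq\frac{\delta}{p}\,f'(t)^{r+\delta-1}\bigl(f(t)-tf'(t)\bigr).
\end{align*}
Divide by $\varphi(\tau)=f_{r+\delta}(t)\geq tf'(t)^{r+\delta}$ and apply \eqref{curv}. The result is
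$$(1-e)^{2}\leq\frac{\delta^{2}c}{p^{2}}\,k(t)\leq\frac{\delta}{2}\,k(t)\leq\kappa e.$$
Therefore
$$\Bigl(\frac{\varphi(\tau)^{2}}{\tau}\Bigr)''=\frac{2\varphi(\tau)^{2}}{\tau^{3}}\bigl((1-e)^{2}-\kappa e\bigr)\leq0.$$

Finally, let $\beta=f_{r}(b)$ and let $e_{0}\in[1/2,1]$ be the value of $e$ at $\beta$. Put $\varphi(\tau)=\varphi(\beta)(\tau/\beta)^{e_{0}}$ for $\tau>\beta$. On $[\beta,\infty)$ this function satisfies (E2), and $\varphi(\tau)^{2}/\tau$ is concave there. Since the extension is $C^{1}$ at $\beta$, it is elementary.
\end{proof}

For the negative result we need a form of the classical relation between rank one perturbations and determinants (see~\cite[Chapter IV]{GK}). Eigenvalues are listed in nonincreasing order with multiplicity, and $\eta\otimes\eta$ is the operator $\xi\mapsto\langle\xi,\eta\rangle\eta$.

\begin{lem}\label{rankone}
Let $A$ be a positive injective trace class operator on $\ell^{2}$ and let $\eta\in\ell^{2}$. Then the eigenvalues $a_{j}$ of $A$ and $s_{j}$ of $A+\eta\otimes\eta$ satisfy
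\begin{equation}\label{prod}
\prod_{j=1}^{\infty}\frac{s_{j+1}}{a_{j}}=0.
\end{equation}
Conversely, any summable sequences $s_{1}>a_{1}>s_{2}>a_{2}>\dots>0$ satisfying \eqref{prod} arise in this way.
\end{lem}

\begin{proof}
For summable positive sequences with $s_{j}\geq a_{j}\geq s_{j+1}$, put
$$\Delta(z)=\prod_{j=1}^{\infty}\frac{z+s_{j}}{z+a_{j}}\qquad(z>0).$$
Since $s_{j}\to0$, we have $z\Delta(z)=(z+s_{1})\prod_{j}(z+s_{j+1})/(z+a_{j})$. Each factor of the last product is at most $1$ and is nondecreasing in $z$. Hence
\begin{equation}\label{limit}
\lim_{z\downarrow0}z\Delta(z)=s_{1}\prod_{j=1}^{\infty}\frac{s_{j+1}}{a_{j}}.
\end{equation}

Given $A$ and $\eta$, put $S=A+\eta\otimes\eta$. The eigenvalues interlace as above by the min-max principle, and the Fredholm determinants satisfy
\begin{equation}\label{det}
\frac{\det(I+S/z)}{\det(I+A/z)}=1+\langle(A+zI)^{-1}\eta,\eta\rangle.
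\end{equation}
The left side is $\Delta(z)$. The right side multiplied by $z$ tends to $\|n(A)\eta\|^{2}=0$ as $z\downarrow0$. So \eqref{prod} follows from \eqref{limit}.

For the converse, expand the $n$th partial product of $\Delta$ in partial fractions. By strict interlacing it equals $1+\int(z+t)^{-1}d\nu_{n}(t)$, where $\nu_{n}$ is a positive measure on $\{a_{1},\dots,a_{n}\}$ of mass $\sum_{j\leq n}(s_{j}-a_{j})\leq s_{1}$. A weak$^{*}$ limit point $\nu$ is a finite measure on $\{0,a_{1},a_{2},\dots\}$ with
$$\Delta(z)=1+\int\frac{d\nu(t)}{z+t}.$$
By \eqref{prod} and \eqref{limit}, $\nu(\{0\})=0$. Let $A=\operatorname{diag}(a_{j})$ and $\eta=(\nu(\{a_{j}\})^{1/2})_{j}$. Then \eqref{det} gives $\det(I+S/z)=\prod_{j}(1+s_{j}/z)$ for all $z>0$. Both sides are entire functions of $1/z$, so the eigenvalues of $S$ are the $s_{j}$.
\end{proof}

\begin{thm}\label{concave}
Let $f:[0,\infty)\to[0,\infty)$ be continuous, concave and not identically zero, with $f(0)=0$. Put $\gamma=\liminf_{t\downarrow0}f(2t)/f(t)$, so that $\gamma\geq1$.
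\begin{enumerate}
\item[(a)] Suppose that $f$ is operator monotone and $\gamma>1$, or that $f\in C^{2}[0,\infty)$ and $f'>0$. Then for every von Neumann algebra $\M$ and all $X,Y\in\M$ there are unitaries $U,V\in\M$ such that
$$f(|X+Y|)\leq Uf(|X|)U^{*}+Vf(|Y|)V^{*}.$$
\item[(b)] If $\gamma=1$, then there are positive operators $X,Y$ on $\ell^{2}$, with $X$ of trace class and $Y$ of rank one, for which no unitaries $U,V$ satisfy this inequality.
\end{enumerate}
In particular, an operator monotone $f$ has the property in {\rm(a)} if and only if $\gamma>1$.
\end{thm}

\begin{proof}
(a) Fix $b>\|X\|+\|Y\|$. We first check the hypotheses of Lemma~\ref{factor}. If $f\in C^{2}[0,\infty)$ and $f'>0$, they hold with $p=f'(b)/f'(0)$, since $k$ is continuous on $[0,b]$.

Let $f$ be operator monotone with $\gamma>1$. By Loewner's theorem (see~\cite[Chapter V]{B}),
$$f(t)=\alpha t+\int_{(0,\infty)}\frac{t}{t+\lambda}\,d\mu(\lambda)$$
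with $\alpha\geq0$ and a positive measure $\mu$ for which the integral converges. Thus
$$f'(t)=\alpha+\int\frac{\lambda\,d\mu(\lambda)}{(t+\lambda)^{2}},\qquad-f''(t)=\int\frac{2\lambda\,d\mu(\lambda)}{(t+\lambda)^{3}}.$$
It follows that $f'>0$, that $0\leq k\leq2$, and that $-t^{3}f''(t)$ is nondecreasing. Since $tf'(t)\geq f(2t)-f(t)$ and $\gamma>1$, there is $0<p\leq1$ with $tf'(t)\geq pf(t)$ on $(0,b]$.

We claim that \eqref{curv} holds with $c=8/p^{2}$. This is clear if $\mu=0$. Otherwise fix $t\in(0,b]$ and put $t_{0}=t\,(k(t)/2)^{1/2}\in(0,t]$. For $s\leq t$ we have
$$-f''(s)\leq-t^{3}f''(t)/s^{3}=2t_{0}^{2}f'(t)/s^{3}.$$
Integrating over $[t_{0},t]$ gives $f'(t_{0})\leq2f'(t)$. Hence $f(t_{0})\leq2t_{0}f'(t)/p$, and
\begin{align*}
f(t)-tf'(t)&=f(t_{0})-t_{0}f'(t_{0})+\int_{t_{0}}^{t}\bigl(-sf''(s)\bigr)\,ds\\
&\leq\frac{2}{p}\,t_{0}f'(t)+2t_{0}f'(t)\leq\frac{4}{p}\,t_{0}f'(t).
\end{align*}
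Squaring proves the claim.

So in both cases $f=\varphi_{n}\circ\dots\circ\varphi_{1}$ on $[0,b]$, with elementary functions $\varphi_{j}$. Put $g_{0}(t)=t$ and $g_{j}=\varphi_{j}\circ g_{j-1}$. Theorem~\ref{main} is the required inequality for $g_{0}$. Suppose that $g_{j-1}(|X+Y|)\leq A+B$, where $A$ and $B$ are unitary conjugates of $g_{j-1}(|X|)$ and $g_{j-1}(|Y|)$. By Lemma~\ref{step} there are unitaries $U,V\in\M$ with
$$g_{j}(|X+Y|)\leu\varphi_{j}(A+B)\leq U\varphi_{j}(A)U^{*}+V\varphi_{j}(B)V^{*}.$$
Here $\varphi_{j}(A)$ and $\varphi_{j}(B)$ are unitary conjugates of $g_{j}(|X|)$ and $g_{j}(|Y|)$. So the inequality holds for $g_{j}$, and by induction for $g_{n}$. As $g_{n}=f$ on $[0,b]$, this proves (a).

(b) The function $f$ is nondecreasing, and it is positive on $(0,\infty)$. Since $\gamma=1$ and $f(0+)=0$, we can choose $t_{j}>0$ with
$$2t_{j+1}<t_{j},\qquad f(2t_{j})\leq2^{-j},\qquad f(2t_{j})\leq(1+2^{-j})f(t_{j}).$$
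Put $a_{j}=2t_{j}$, $s_{1}=3t_{1}$ and $s_{j+1}=t_{j}$. These sequences are summable and strictly interlacing, and $s_{j+1}/a_{j}=1/2$. Lemma~\ref{rankone} provides a positive injective trace class operator $X$ with eigenvalues $a_{j}$, and a positive rank one operator $Y$, such that $X+Y$ has eigenvalues $s_{j}$.

Suppose that $f(X+Y)\leq S'$, where $S'=Uf(X)U^{*}+Vf(Y)V^{*}$ and $U,V$ are unitary. The operator $Uf(X)U^{*}$ is positive, injective and of trace class, with eigenvalues $f(a_{j})$. The operator $Vf(Y)V^{*}$ is positive of rank one. The eigenvalues $s_{j}'$ of $S'$ satisfy $s_{j}'\geq f(s_{j})$ by the min-max principle. Applying Lemma~\ref{rankone} to $S'$ we get
$$0=\prod_{j=1}^{\infty}\frac{s_{j+1}'}{f(a_{j})}\geq\prod_{j=1}^{\infty}\frac{f(t_{j})}{f(2t_{j})}\geq\prod_{j=1}^{\infty}\frac{1}{1+2^{-j}}>0,$$
which is a contradiction.
\end{proof}

For example, part (a) covers $t^{p}$ $(0<p\leq1)$ and $\log(1+t)$, and also $1-e^{-t}$ and $\arctan t$, which are not operator monotone. The function $1/\log(1+1/t)$ is operator monotone and has $\gamma=1$, so part (b) applies to it.

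\end{document}
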